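\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\G}{\Gamma}
\newcommand{\K}{\mathcal{K}}
\newcommand{\tI}{\tilde I}
\newcommand{\tu}{\tilde u}
\newcommand{\tmu}{\tilde\mu}
\newcommand{\supp}{\mathrm{supp}\,}

\begin{document}

\title[Constrained Hamilton--Jacobi equations with several resources]{Uniqueness and non-uniqueness for constrained Hamilton--Jacobi equations with several resources}
\author{Claude}
\date{Autonomous unpublished manuscript}


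\begin{abstract}
We study uniqueness for the constrained Hamilton--Jacobi equation which describes the evolution, under small mutations, of a population feeding on several resources. For two resources subject to a trade-off, we prove uniqueness for all times, with no concavity or regularity assumption on the solutions, and we deduce the convergence of the underlying parabolic model. Without the trade-off, we construct two solutions issued from the same smooth initial condition. For any number of resources, under a condition of Chebyshev type, we prove uniqueness among solutions of bounded variation, and among all solutions as long as no peak degenerates. The method adapts the one used by Normand and Zambotti for coagulation equations after gelation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Selection-mutation models}
This paper concerns the Hamilton--Jacobi equation of adaptive dynamics, introduced by Diekmann, Jabin, Mischler and Perthame \cite{DJMP}, when the population depends on more than one resource.

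Individuals are described by a trait $x\in\R$ and live on $k$ resources. An individual of trait $x$ takes up the $i$-th resource at rate $\eta_i(x)$ and dies at rate $1$. When the concentrations of the resources are $I=(I_1,\dots,I_k)$, its growth rate is therefore
\begin{equation}\label{R}
R(x,I)=I\cdot\eta(x)-1=\sum_{i=1}^k I_i\,\eta_i(x)-1 .
\end{equation}
If mutations have size $\eps$ and time is sped up accordingly, the density $n_\eps(t,x)$ of the population solves
\begin{equation}\label{parab}
\eps\,\partial_t n_\eps=\eps^2\partial_x^2n_\eps+n_\eps\,R(x,I_\eps(t)),\qquad
I_{\eps,i}(t)=\frac{S_i}{1+\int\eta_i(x)\,n_\eps(t,x)\dd x},
\end{equation}
where $S_i>0$ is the supply of the $i$-th resource. The model of \cite{DJMP} has $k=2$, and Champagnat and Jabin \cite{CJ} consider any $k$. In these two papers mutations are described by an integral operator instead of a Laplacian.

\subsection{The constrained equation}
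As $\eps\to0$ the population concentrates on a few traits, and $\eps\log n_\eps$ is expected to converge to a solution of
\begin{equation}\label{HJ}
\left\{
\begin{array}{l}
\partial_tu=H(\partial_xu)+R(x,I(t)),\qquad u\le 0,\\[2mm]
\displaystyle I_i(t)=\frac{S_i}{1+\int\eta_i\dd\mu_t},\qquad \supp\mu_t\subset\{u(t,\cdot)=0\}.
\end{array}
\right.
\end{equation}
Here $H(p)=p^2$ for \eqref{parab}, while $H(p)=\int K(z)(e^{pz}-1)\dd z$ for a centered mutation kernel $K$. The measure $\mu_t$ is the limiting population. It sits on the zeros of $u(t,\cdot)$, which we call {\it peaks}.

The function $I$ is an unknown of the problem. It acts as a Lagrange multiplier for the constraint $u\le0$, and it jumps when a new peak invades. If $k=1$, two values of $I$ are always ordered, and the known proofs of uniqueness rest on this fact. But the population then has typically a single trait. Coexistence and evolutionary branching, which the equation was designed to describe, require $k\ge2$. In that case convergence to \eqref{HJ} is known only along subsequences \cite{CJ,CH}. Uniqueness is left open in \cite{CJ}, and to our knowledge it has remained open, even for $k=2$.

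\subsection{Main result}
We say that two resources are subject to a {\it trade-off} if $\eta_2/\eta_1$ has a positive derivative on the range of viable traits. In words, a larger trait means a stronger preference for the second resource. We prove the following.
\begin{itemize}
\item For two resources with a trade-off, \eqref{HJ} has at most one solution (Theorem \ref{thtwo}). The initial condition is only Lipschitz, $I$ is only measurable, and the peaks may be degenerate and arbitrarily many. As a consequence, the whole family of solutions of \eqref{parab} converges.
\item Without the trade-off, uniqueness is false (Theorem \ref{thcounter}). Our example has two resources, smooth coefficients and a smooth initial condition with a single non-degenerate peak.
\item For any $k$, under a condition of linear independence of Chebyshev type, uniqueness holds among solutions for which $I$ has bounded variation. It holds among all solutions, through invasions and extinctions, as long as no peak is both degenerate and located at a critical point of $R$ (Theorem \ref{thmany}). For concave uptake rates, no condition on the solution is needed (Corollary \ref{corconcave}).
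\end{itemize}
The first two results answer the question for two resources. For $k\ge3$ we leave one case open: we do not exclude that a solution of unbounded variation could branch off at a degenerate peak.

\subsection{The link with gelation}
Our approach comes from the work of Normand and Zambotti \cite{NZ} on Smoluchowski's equation with multiplicative kernel. After gelation, the total mass $M_t$ is an unknown coefficient of that equation. They regard it as given and integrate along characteristics. This produces the map
\[
\phi_t(x)=x\exp\Big(\int_0^tM_s\dd s-tg_0(x)\Big),
\]
where $g_0$ is the initial generating function. They then show that $\phi_t$ is tangent to the level $1$ at its maximum, and this determines $M$. Now $v=\log\phi_t$ solves $\partial_tv=M_t-g_0(x)$ with $\max v=0$. This is an equation of the type \eqref{HJ}, with one multiplier and $H=0$.

We follow the same plan. We freeze $I$, and tangency at a peak selects one characteristic, the one with zero final momentum. Along it, the coefficient enters through its primitive, up to an error of lower order (Lemma \ref{lemkey}). The new difficulty is that this primitive is a vector. Tangency fixes its component along the uptake vector of the peak, but not the other ones. For two resources, we show that a discrepancy in the remaining component orders the two populations, and that this ordering forces the discrepancy to decrease.

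\subsection{Bibliographical comments}
For a single resource, convergence to the constrained equation is proved in \cite{PB,BMP}. Uniqueness was obtained by Perthame and Barles \cite{PB} for growth rates of separated form, and by Mirrahimi and Roquejoffre \cite{MR} for concave data. The most general result is that of Calvez and Lam \cite{CL}, for a convex Hamiltonian which is strictly monotone in a scalar multiplier of bounded variation. The idea of testing one solution on the optimal paths of the other, which we use in Lemma \ref{lemkey}, is taken from their paper.

For several resources, Champagnat and Jabin \cite{CJ} prove convergence along subsequences, and identify $\mu_t$ as the stable equilibrium carried by the peaks. They assume a bound on the number of zeros of $R(\cdot,I)$, and the linear independence of as many uptake vectors. Definition \ref{deffree} is a version of this hypothesis with multiplicities. Champagnat and Henry \cite{CH} give a variational representation of the limits, and prove uniqueness when the set of traits is finite. The Lyapunov function of Section \ref{secres} is the dual of the one used in \cite{CJR,CJ}, and Proposition \ref{propres} is close to the right-continuity property established in \cite{CJ}.

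\subsection{Plan of the article}
Section 2 sets up the method, for any $k$, and then treats the case of two resources. Section 3 deals with an arbitrary number of resources. Section 4 contains the counterexample.

\section{The model with two resources}

The following notation is used throughout.
\begin{itemize}
\item $\la f,\mu\ra=\int f\dd\mu$, and $|\mu|$ is the total mass of $\mu$.
\item $S=(S_1,\dots,S_k)$ and $D=\prod_i[0,S_i]$.
\item For $J\in(0,\infty)^k$, $m_i(J)=S_i/J_i-1$ and $\Psi(J)=\sum_i(J_i-S_i\log J_i)$. Thus $\nabla\Psi=-m$, and $\Psi$ is uniformly convex on $D\cap(0,\infty)^k$.
\item $L(v)=\sup_p(-pv-H(p))$.
\item $C$ and $c$ are positive constants which may change from line to line.
\end{itemize}
We always make three assumptions.
\begin{itemize}
\item[(H1)] The $\eta_i$ are positive, smooth and bounded with all their derivatives. There is a compact interval $Q$ such that $R(x,S)<0$ outside the interior of $Q$.
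\item[(H2)] $H$ is smooth and superlinear, $H''>0$ and $H(0)=H'(0)=0$. In particular $L\ge0=L(0)$.
\item[(H3)] $u_0$ is Lipschitz, $u_0\le0$ and $u_0(x)\le C_0-c_0|x|$ with $c_0>0$. There is $x_0$ with $u_0(x_0)=0$ and $R(x_0,S)>0$.
\end{itemize}
For a measurable function $I:\R^+\to D$, let
\begin{equation}\label{value}
u^I(t,x)=\sup_{\gamma_t=x}\Big\{u_0(\gamma_0)+\int_0^t\big[R(\gamma_s,I(s))-L(\dot\gamma_s)\big]\dd s\Big\},
\end{equation}
the supremum being over absolutely continuous paths. We recall some standard facts, see e.g.\ \cite{CS}. The supremum is attained, and the same formula holds from any intermediate time $s$, with $u^I(s,\cdot)$ in place of $u_0$. The function $u^I$ is continuous, and tends to $-\infty$ as $|x|\to\infty$, locally uniformly in $t$. Finally, if $\Theta(t)=\int_0^tI$, then $u^I-\Theta\cdot\eta$ is the unique viscosity solution, Lipschitz in $x$, of
\begin{equation}\label{visc}
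\partial_tv=H(\partial_xv+\Theta(t)\cdot\eta'(x))-1,\qquad v(0,\cdot)=u_0 .
\end{equation}
This is the meaning given in \cite{CJ} to the first line of \eqref{HJ}.

\begin{definition}\label{defsol}
A pair $(u,I)$, with $I:\R^+\to D$ measurable, solves \eqref{HJ} if
\begin{itemize}
\item $u=u^I$ and $u\le0$;
\item for almost every $t$, there is a finite non-negative measure $\mu_t$, carried by $Z_t:=\{x:u(t,x)=0\}$, such that $m(I(t))=\la\eta,\mu_t\ra$.
\end{itemize}
\end{definition}
Functions $I$ which agree almost everywhere are identified.

\begin{theorem}\label{thtwo}
Let $k=2$, and assume that $r:=\eta_2/\eta_1$ satisfies $r'>0$ on $Q$.
\begin{enumerate}
\item Equation \eqref{HJ} has at most one solution.
\item If $H(p)=p^2$, it has exactly one solution $(u,I)$. If $n_\eps$ solves \eqref{parab} with initial conditions as in Proposition \ref{propexist}, then, as $\eps\to0$, $\eps\log n_\eps\to u$ locally uniformly and $I_\eps\to I$ in $L^2_{\rm loc}(\R^+)$.
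\end{enumerate}
\end{theorem}

\begin{rem}{\rm
\begin{itemize}
\item The theorem applies to $\eta_1(x)=e^{-(x+a)^2}$ and $\eta_2(x)=e^{-(x-a)^2}$, with $a>0$. If $S_1=S_2$ is large and $2a^2>1$, a population at equilibrium at $x=0$ sits at a local minimum of its growth rate. This is the setting of evolutionary branching.
\item Point (1) covers the Hamiltonian of \cite{CJ}. Hence, when the hypotheses of that paper also hold, its subsequential limits all coincide.
\end{itemize}}
\end{rem}

\subsection{Preliminaries}
Until Section \ref{secuniq}, $k$ is arbitrary. Given $I$, $t$ and $x$, let $(\G_s,p_s)_{s\le t}$ be the solution of
\begin{equation}\label{char}
\dot\G_s=-H'(p_s),\qquad\dot p_s=I(s)\cdot\eta'(\G_s),\qquad\G_t=x,\quad p_t=0 .
\end{equation}
We call $\G=\G^{t,x}$ the {\it characteristic issued from} $(t,x)$. For $0\le t-s\le1$ we have $|p_s|+|\dot\G_s|\le C(t-s)$, so that $|\G_s-x|\le C(t-s)^2$.

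\begin{lemma}\label{lempeak}
Let $I:\R^+\to D$ be measurable and such that $u=u^I\le0$. Let $s<t$.
\begin{enumerate}
\item If $x\in Z_s$, then $\int_s^tR(x,I(\sigma))\dd\sigma\le u(t,x)\le0$.
\item If $x\in Z_t$ and $\G=\G^{t,x}$, then
\begin{equation}\label{opt}
0=u(s,\G_s)+\int_s^t\big[R(\G_\sigma,I(\sigma))-L(\dot\G_\sigma)\big]\dd\sigma .
\end{equation}
\item For almost every $t$, $R(\cdot,I(t))$ vanishes on $Z_t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Point (1) follows by using a constant path. For (2), let $\gamma$ be an optimal path on $[s,t]$ ending at $x$. Since $x$ maximizes $u(t,\cdot)$, the path $\gamma$ is also optimal when its right endpoint is left free. The Euler--Lagrange equation with its natural boundary condition reads $L'(\dot\gamma_\sigma)=\int_\sigma^tI\cdot\eta'(\gamma)$. Hence $(\gamma,-L'(\dot\gamma))$ solves \eqref{char}, and $\gamma=\G$.

Let now $t>0$ be a Lebesgue point of $I$, and $x\in Z_t$. By (1), $\int_t^{t+h}R(x,I)\le0$. By (2), since $u\le0\le L$,
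\[
0\le\int_{t-h}^tR(\G_\sigma,I(\sigma))\dd\sigma\le\int_{t-h}^tR(x,I(\sigma))\dd\sigma+Ch^3 .
\]
Dividing by $h$ and letting $h\to0$ gives (3).
\end{proof}

\subsection{Behavior of the resources}\label{secres}
Given a solution, we set
\[
\K_t=\{J\in(0,\infty)^k:\ R(x,J)\le0\ \text{ for all }x\in Z_t\}.
\]
We shall use repeatedly that, $u$ being continuous, any neighborhood of the compact set $Z_t$ contains $Z_s$ for $s$ close to $t$.

\begin{prop}\label{propres}
Let $(u,I)$ be a solution. After a modification of $I$ on a null set, the following holds for every $t\ge0$.
\begin{enumerate}
\item $I(t)$ is the unique minimizer of $\Psi$ on $\K_t$.
\item $\Psi(I(\cdot))$ is non-decreasing, and $I$ is right-continuous.
\item There is a measure $\mu_t$ such that $m(I(t))=\la\eta,\mu_t\ra$, carried by the set of \emph{neutral peaks}
\[
Z^0_t:=\{x\in Z_t:\ R(x,I(t))=0\}\subset Q .
\]
Moreover $c\le|\mu_t|\le C$ and $I_i(t)\ge c$ for all $i$.
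\end{enumerate}
\end{prop}
\begin{proof}
\begin{enumerate}
\item The function $\Psi$ is strictly convex and coercive on $(0,\infty)^k$, and $\K_t$ contains a small vector which does not depend on $t$. So there is a unique minimizer $I^\sharp(t)$, whose coordinates are bounded below. It belongs to $D$, because replacing $J_i$ by $\min(J_i,S_i)$ preserves $\K_t$ and does not increase $\Psi$. By uniform convexity,
\begin{equation}\label{strong}
\Psi(J)\ge\Psi(I^\sharp(t))+c\,|J-I^\sharp(t)|^2,\qquad J\in\K_t\cap D .
\end{equation}
For almost every $t$, Lemma \ref{lempeak}(3) shows that $I(t)\in\K_t$ and that, for $J\in\K_t$,
\[
\nabla\Psi(I(t))\cdot(J-I(t))=-\la R(\cdot,J),\mu_t\ra\ge0 .
\]
Hence $I=I^\sharp$ almost everywhere, and we replace $I$ by $I^\sharp$.

\item Let $f=\Psi(I(\cdot))$. For $0<\kappa<1$, the vector $J_\kappa=(1-\kappa)I(t)$ satisfies $R(\cdot,J_\kappa)\le-\kappa$ on $Z_t$. So $J_\kappa\in\K_s$ for $s$ close to $t$, and $f$ is upper semi-continuous. By Lemma \ref{lempeak}(1), the average of $I$ over $[s,s+h]$ belongs to $\K_s$. Jensen's inequality then gives
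\[
f(s)\le\frac1h\int_s^{s+h}f(\sigma)\dd\sigma,\qquad s\ge0,\ h>0 .
\]
Thus the largest point at which $f$ attains its maximum on an interval $[a,b]$ is $b$, and $f$ is non-decreasing. Finally, for $s>t$ close to $t$, \eqref{strong} yields
\[
c\,|J_\kappa-I(s)|^2\le\Psi(J_\kappa)-f(s)\le\Psi(J_\kappa)-\Psi(I(t)).
\]
Letting $s\downarrow t$ and then $\kappa\downarrow0$ proves right-continuity.

\item For almost every $t$, $\mu_t$ is carried by $Z_t^0$, which lies in $Q$ since $I(t)\in D$. Therefore
\begin{equation}\label{mass}
|\mu_t|=I(t)\cdot\la\eta,\mu_t\ra=\sum_i(S_i-I_i(t)).
\end{equation}
For the other values of $t$, we take a weak limit of $\mu_s$ along a sequence of good times $s\downarrow t$. By (H3), $S\notin\K_0$, so that $\Psi(I(t))\ge\Psi(I(0))>\Psi(S)$. With \eqref{mass}, this bounds $|\mu_t|$ from below.\qedhere
\end{enumerate}
\end{proof}

From now on, $I$ is always this right-continuous version. Consider two solutions $(u,I)$ and $(\tu,\tI)$ such that $I=\tI$ on $[0,t_0)$. Then $u(t_0,\cdot)=\tu(t_0,\cdot)$, and so $I(t_0)=\tI(t_0)=:I^*$ by Proposition \ref{propres}(1). For $t\in[t_0,t_0+1]$, we set
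\[
z(t)=\int_{t_0}^t(I-\tI)\dd s,\qquad N(t)=\sup_{t_0\le s\le t}|z(s)|\le C(t-t_0).
\]
The next lemma expresses the tangency of both solutions to the level $0$ in terms of $z$.

\begin{lemma}\label{lemkey}
There are smooth functions $\delta_t$ on $\R$, with $\delta_{t_0}=0$, such that $w_t:=z(t)\cdot\eta+\delta_t$ satisfies
\begin{equation}\label{sign}
w_t\ge0\ \text{ on }Z_t,\qquad w_t\le CN(t)^2\ \text{ on }\tilde Z_t .
\end{equation}
Moreover, for every integer $\nu$ and $t_0\le t\le t'\le t_0+1$,
\begin{equation}\label{delta}
\|\delta_{t'}-\delta_t\|_{C^\nu(\R)}\le C_\nu\,(t'-t)\,N(t').
\end{equation}
\end{lemma}
\begin{proof}
Let $\G=\G^{t,x}$ be the characteristic for $I$, and define
\[
w_t(x)=\int_{t_0}^t\dot z(s)\cdot\eta(\G_s)\dd s .
\]
An integration by parts gives $w_t=z(t)\cdot\eta+\delta_t$, with
\begin{equation}\label{defdelta}
\delta_t(x)=-\int_{t_0}^tz(s)\cdot\eta'(\G_s)\,\dot\G_s\dd s .
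\end{equation}
If $x\in Z_t$, we use $\G$ as a competitor for $\tu(t,x)$. By \eqref{opt}, we get $0\ge\tu(t,x)\ge-w_t(x)$. In the same way, if $\tilde w_t$ is defined with the characteristic $\tilde\G$ for $\tI$, then $\tilde w_t\le0$ on $\tilde Z_t$.

To compare $w_t$ and $\tilde w_t$, write
\[
p_s-\tilde p_s=-\int_s^t\dot z\cdot\eta'(\G)\dd\sigma-\int_s^t\tI\cdot\big(\eta'(\G)-\eta'(\tilde\G)\big)\dd\sigma .
\]
After an integration by parts, the first term is seen to be at most $CN(t)$ in absolute value. By Gronwall's lemma, $\G-\tilde\G$ and its time derivative are $O(N(t))$. Then \eqref{defdelta} gives $|w_t-\tilde w_t|\le CN(t)^2$, and \eqref{sign} follows.

On bounded sets of momenta, the flow of \eqref{char} has bounded derivatives of all orders with respect to the starting point. At time $t$, the trajectory issued from $(t',x)$ is at distance $O(t'-t)$ from $(x,0)$, in the $C^\nu$ norm with respect to $x$. Hence, for $s\le t$, the factors $\eta'(\G_s)\dot\G_s$ in \eqref{defdelta} corresponding to $t$ and $t'$ differ by $O(t'-t)$ in $C^\nu$. The integral over $[t,t']$ is $O((t'-t)N(t'))$ in $C^\nu$. This proves \eqref{delta}.
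\end{proof}

\subsection{Uniqueness of solutions}\label{secuniq}
\begin{proof}[Proof of Theorem \ref{thtwo}(1)]
Assume that two solutions are distinct, and let $t_0$ be the largest time such that $I=\tI$ on $[0,t_0)$. We show that $N$ vanishes on $[t_0,t_0+\tau]$ for some $\tau>0$, which is a contradiction. The constants below do not depend on $\tau$, and we write $N$ for $N(t)$.
\begin{enumerate}
\item {\it Coordinates for the resources.} By Proposition \ref{propres}(3), $m_1(I^*)$ and $m_2(I^*)$ are positive. For $J$ close to $I^*$, set
\[
\theta(J)=\frac{m_2(J)}{m_1(J)},\qquad\beta(J)=J_1+J_2\,\theta(J).
\]
We have $\nabla\theta(I^*)=(\ell_1,-\ell_2)$ with $\ell_1,\ell_2>0$. The Jacobian of $(\theta,\beta)$ at $I^*$ equals $\ell_1\theta(I^*)+\ell_2>0$, so $(\theta,\beta)$ is a local diffeomorphism. By right-continuity, $I(t)$ and $\tI(t)$ are as close to $I^*$ as we wish if $\tau$ is small.

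Consider the probability measure $\pi_t=\eta_1\mu_t/m_1(I(t))$ on $Q$. By \eqref{mass},
\begin{equation}\label{moments}
\theta(I(t))=\la r,\pi_t\ra,\qquad\beta(I(t))=\la1/\eta_1,\pi_t\ra .
\end{equation}
We define $\tilde\pi_t$ likewise.

\item {\it Reduction to one component.} Let
\[
\xi(t)=-\ell_1z_1(t)+\ell_2z_2(t),\qquad\Xi(t)=\sup_{t_0\le s\le t}|\xi(s)| .
\]
On $Q$ we have
\begin{equation}\label{ratio}
\frac{w_t}{\eta_1}=z_1(t)+z_2(t)\,r+\frac{\delta_t}{\eta_1},\qquad\Big\|\frac{\delta_t}{\eta_1}\Big\|_{C^1(Q)}\le C\tau N .
\end{equation}
The sets $Z_t^0$ and $\tilde Z_t^0$ are not empty, and $N\le C\tau$. By \eqref{sign}, the function $z_1+z_2r$ is thus at least $-C\tau N$ at some point of $Q$, and at most $C\tau N$ at some point of $Q$. So there is $\bar r\in r(Q)$ such that $|z_1+z_2\bar r|\le C\tau N$, whence
\begin{equation}\label{xi}
\xi=(\ell_1\bar r+\ell_2)\,z_2+O(\tau N).
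\end{equation}
It follows that $|z|\le C|\xi|+C\tau N$. For $\tau$ small, this gives $N\le C\,\Xi$.

\item {\it The two populations are ordered.} Let $t$ be such that $\xi(t)=\Xi(t)>0$. For $\tau$ small, \eqref{xi} gives $z_2(t)\ge cN$. Then, by \eqref{ratio} and the trade-off, $(w_t/\eta_1)'\ge cN$ on $Q$. If $x\in Z_t^0$ and $\tilde x\in\tilde Z_t^0$ satisfy $\tilde x>x$, we deduce from \eqref{sign} that $cN(\tilde x-x)\le CN^2$. Hence, in all cases,
\[
\tilde x\le x+CN .
\]
Since $r'$ is bounded above and below on $Q$, this implies
\[
|x-\tilde x|\le C\,(r(x)-r(\tilde x))+CN .
\]
We integrate this inequality against $\pi_t\otimes\tilde\pi_t$. As $r$ and $1/\eta_1$ are Lipschitz on $Q$, \eqref{moments} and the first step yield
\begin{equation}\label{order}
|I-\tI|\le C\iint|x-\tilde x|\dd\pi_t\dd\tilde\pi_t\le C\,\big(\theta(I)-\theta(\tI)\big)+CN
\end{equation}
at time $t$.

\item {\it Conclusion.} For almost every such $t$,
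\[
\dot\xi=-\nabla\theta(I^*)\cdot(I-\tI)\le-\big(\theta(I)-\theta(\tI)\big)+o(1)\,|I-\tI|,
\]
where $o(1)$ tends to $0$ with $\tau$. By \eqref{order}, for $\tau$ small, $\dot\xi\le CN\le C\,\Xi$. Exchanging the two solutions, we get $-\dot\xi\le C\,\Xi$ at almost every time when $-\xi=\Xi>0$.

The function $\Xi$ is Lipschitz. At almost every time when $\dot\Xi>0$, we have $|\xi|=\Xi>0$, and $\dot\Xi$ is the derivative of $|\xi|$. Therefore $\dot\Xi\le C\,\Xi$ almost everywhere. Since $\Xi(t_0)=0$, both $\Xi$ and $N$ vanish on $[t_0,t_0+\tau]$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Existence of solutions}
Existence is known under the hypotheses of \cite{CJ}. Since ours are different, we include a proof, based on Minty's monotonicity argument. It holds for any $k$ and does not use the trade-off. Together with uniqueness, it gives Theorem \ref{thtwo}(2).

\begin{prop}\label{propexist}
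Let $H(p)=p^2$ and $n_\eps(0,\cdot)=\exp(u_0^\eps/\eps)$, $\eps\le1$. Assume that the $u_0^\eps$ are uniformly Lipschitz, converge locally uniformly to $u_0$ and satisfy $u_0^\eps\le C_0-c_0|x|$, and that $\int n_\eps(0,x)\dd x$ is bounded. For instance, one can take $u_0^\eps=u_0$. Then every sequence $\eps\to0$ has a subsequence along which $\eps\log n_\eps\to u$ locally uniformly and $I_\eps\to I$ in $L^2_{\rm loc}$, where $(u,I)$ solves \eqref{HJ}.
\end{prop}
\begin{proof}
Fix $T>0$. Let $M_\eps=\int n_\eps\dd x$ and $m_\eps=m(I_\eps)=\int\eta\,n_\eps\dd x$. Then
\begin{equation}\label{total}
\eps\dot M_\eps=I_\eps\cdot m_\eps-M_\eps\le\sum_iS_i-M_\eps,
\end{equation}
so $M_\eps$ is bounded. The function $u_\eps=\eps\log n_\eps$ solves
\[
\partial_tu_\eps=\eps\,\partial_x^2u_\eps+(\partial_xu_\eps)^2+R(x,I_\eps).
\]
By the maximum principle, it is uniformly Lipschitz in $x$ on $[0,T]$, and $u_\eps\le C_0+Ct-c_0|x|$. In particular the measures $n_\eps\dd x\dd t$ are tight.

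Along a subsequence, $I_\eps\to I$ weakly-$*$ and $n_\eps\dd x\dd t\to\mu_t(\mathrm{d}x)\dd t$ weakly. Hence $m_\eps\to\bar m:=\la\eta,\mu_t\ra$ weakly-$*$. The primitives of $I_\eps$ converge uniformly, so the vanishing viscosity theorem, applied to \eqref{visc}, gives $u_\eps\to u:=u^I$ locally uniformly. Since $M_\eps$ is bounded, $u\le0$. Clearly $\mu_t$ is carried by $Z_t$ for almost every $t$.

It remains to identify $I$. By Lemma \ref{lempeak}(3), $I\cdot\bar m=|\mu_t|$ almost everywhere. Integrating the equality in \eqref{total}, we find
\[
\lim\int_0^TI_\eps\cdot m_\eps\dd t=\int_0^T|\mu_t|\dd t=\int_0^TI\cdot\bar m\dd t .
\]
Let $\bar I_i=S_i/(1+\bar m_i)$. By expanding the product, we obtain
\[
c\int_0^T|I_\eps-\bar I|^2\dd t\le-\int_0^T(I_\eps-\bar I)\cdot(m_\eps-\bar m)\dd t\longrightarrow0 .
\]
So $I=\bar I$, and the convergence is strong. A diagonal argument in $T$ ends the proof.
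\end{proof}

\section{The model with any number of resources}

When $k\ge3$, the two populations need not be ordered. We replace the ordering by an energy estimate, which requires the following property.

\begin{definition}\label{deffree}
Let $(u,I)$ be a solution and $t\ge0$.
\begin{itemize}
\item The time $t$ is \emph{free} if $Z_t^0$ consists of finitely many points $x_1,\dots,x_q$, each $x_j$ is a zero of finite order $d_j$ of $R(\cdot,I(t))$, and the vectors $\eta^{(l)}(x_j)$, $1\le j\le q$, $0\le l<d_j$, are linearly independent.
\item A neutral peak $x\in Z_t^0$ is \emph{regular} if $\partial_xR(x,I(t))\ne0$, or if $u(t,\cdot)$ is of class $C^2$ near $x$ and $\partial_x^2u(t,x)<0$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thmany}
Let $(u,I)$ and $(\tu,\tI)$ be two solutions such that $I=\tI$ on $[0,t_0)$, and assume that $t_0\ge0$ is free. Then the two solutions coincide on a right neighborhood of $t_0$ in each of the following cases.
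\begin{enumerate}
\item $I$ and $\tI$ have bounded variation on a right neighborhood of $t_0$.
\item All the neutral peaks at time $t_0$ are regular.
\end{enumerate}
\end{theorem}

Thus, if all times are free, there is at most one solution for which $I$ has locally bounded variation. A solution for which all times are free and all neutral peaks are regular is the only solution.

\begin{rem}{\rm
All times are free, for every solution, if $R(\cdot,J)$ has at most $k$ zeros for every $J\in D$, and every non-trivial linear combination of the $\eta_i$ has at most $k-1$ zeros in $Q$, counting multiplicities. An example is $\eta_i(x)=x^i(1-x)^{k+1-i}$ on $Q\subset(0,1)$, with $k$ even. Indeed $R(\cdot,J)$ is then given by a polynomial of degree at most $k+1$ which equals $-1$ at $0$ and at $1$, so it has an even number of zeros in between.}
\end{rem}

\begin{cor}\label{corconcave}
Assume that $\eta_i''<0$ on $Q$ for all $i$, and that $\eta(x)$ and $\eta(x')$ are linearly independent whenever $x\ne x'$ in $Q$. Then \eqref{HJ} has at most one solution.
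\end{cor}
\begin{proof}
Let two solutions agree on $[0,t_0)$. If the zeros of $R(\cdot,I^*)$ are simple, there are at most two of them, and Theorem \ref{thmany}(2) applies. Otherwise $R(\cdot,I^*)\le0$ on $\R$, so $I^*\in\K_t$ for all $t$. By Proposition \ref{propres}, both $I$ and $\tI$ are then equal to $I^*$ after $t_0$.
\end{proof}

In the rest of this section $Z_{t_0}^0=\{x_1,\dots,x_q\}$, and $V_1,\dots,V_q$ are small disjoint compact intervals centered at these points. Since $I$ and $\tI$ are right-continuous, $Z_t^0$ and $\tilde Z_t^0$ are contained in $V=\bigcup_jV_j$ for $t\ge t_0$ close to $t_0$.

\subsection{Solutions of bounded variation}
We first show that smooth moments of the population are smooth functions of the resources, even when peaks merge. We use two classical results, see \cite{Mather} and \cite[Section 7.5]{Hor}. Let $P(x,a)=x^d+\sum_{l<d}a_lx^l$.
\begin{itemize}
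\item {\it Preparation.} If $f(x,J)$ is smooth and $f(\cdot,J^*)$ has a zero of order $d$ at $0$, then near $(0,J^*)$, $f$ is the product of $P(x,a(J))$ and of a smooth non-vanishing function, where $a$ is smooth and $a(J^*)=0$.
\item {\it Division.} Every smooth $g$ can be written, for $(x,a)$ in a fixed neighborhood of $0$, as $g(x)=h(x,a)P(x,a)+\sum_{l<d}c_l(a)x^l$ with $h$ and $c_l$ smooth. The $c_l$ can be chosen to depend linearly on $g$, with $\|c_l\|_{C^2}\le C\|g\|_{C^\nu}$ for some $\nu$.
\end{itemize}

\begin{lemma}\label{lemdiv}
If $t_0$ is free, there are a ball $B$ centered at $I^*$, an integer $\nu$ and a linear map $g\mapsto F_g$, with $\|F_g\|_{C^2(B)}\le C\|g\|_{C^\nu}$, such that for $t\ge t_0$ close to $t_0$,
\[
\la g,\mu_t\ra=F_g(I(t)),\qquad\la g,\tmu_t\ra=F_g(\tI(t)).
\]
\end{lemma}
\begin{proof}
Apply preparation to $R$ near each $(x_j,I^*)$, and then divide $g$. This gives coefficients $c_{jl}(g;J)$, linear in $g$ and bounded in $C^2(B)$ by $C\|g\|_{C^\nu}$, such that
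\[
g(x)=\sum_{l<d_j}c_{jl}(g;J)\,(x-x_j)^l\qquad\text{if }x\in V_j,\ J\in B,\ R(x,J)=0 .
\]
At $J=I^*$ we have $c_{jl}(g;I^*)=g^{(l)}(x_j)/l!$. Since $t_0$ is free, the linear map $\lambda\mapsto(c_{jl}(\lambda\cdot\eta;J))_{j,l}$ is onto for $J=I^*$. It thus has a right inverse which is smooth in $J\in B$, if $B$ is small. We obtain $\lambda_g(J)\in\R^k$ such that $g=\lambda_g(J)\cdot\eta$ at all the zeros of $R(\cdot,J)$ in $V$. It suffices to set $F_g(J)=\lambda_g(J)\cdot m(J)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmany}(1)]
By \eqref{sign}, $\la w_t,\mu_t-\tmu_t\ra\ge-CN(t)^2$. On the one hand, for almost every $t$,
\[
\la z\cdot\eta,\mu_t-\tmu_t\ra=-\sum_ia_i\,z_i\dot z_i,\qquad a_i:=\frac{S_i}{I_i\tI_i}\ge\frac1{S_i}.
\]
On the other hand, by Lemma \ref{lemdiv},
\[
\la\delta_t,\mu_t-\tmu_t\ra=b\cdot\dot z,\qquad b(t):=\int_0^1\nabla F_{\delta_t}\big(\tI(t)+\sigma(I(t)-\tI(t))\big)\dd\sigma .
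\]
Hence $\sum_ia_iz_i\dot z_i\le b\cdot\dot z+CN^2$. Integrating by parts in the sense of Stieltjes, we get
\[
\frac12\sum_ia_i(t)z_i(t)^2\le\frac12\sum_i\int_{(t_0,t]}z_i^2\dd a_i+b(t)\cdot z(t)-\int_{(t_0,t]}z\cdot\mathrm{d}b+C(t-t_0)N(t)^2 .
\]
Let $\omega(t)$ be the total variation of $(I,\tI)$ on $[t_0,t]$. By right-continuity, $\omega(t)\to0$ as $t\downarrow t_0$. The variation of $a_i$ is at most $C\omega(t)$. By \eqref{delta} and Lemma \ref{lemdiv}, both $|b(t)|$ and the variation of $b$ on $[t_0,t]$ are at most $C(t-t_0)N(t)$. Consequently
\[
N(t)^2\le C\,\big(\omega(t)+t-t_0\big)\,N(t)^2,
\]
and $N(t)=0$ for $t$ close to $t_0$.
\end{proof}

\subsection{Regular peaks}
We now assume that $t_0$ is free and that $x_1,\dots,x_q$ are regular, and we prove that $I$ has bounded variation on some interval $[t_0,t_1]$. These hypotheses only involve $u(t_0,\cdot)$, so the same holds for $\tI$. Point (2) of Theorem \ref{thmany} then follows from point (1). We begin with the positions of the peaks.

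\begin{lemma}\label{lempos}
If the $V_j$ and $t_1-t_0$ are small, there are right-continuous functions $y_j:[t_0,t_1]\to V_j$ of bounded variation with the following property. If $Z_t\cap V_j\neq\emptyset$, then $y_j(t)\in Z_t$ and $Z_t^0\cap V_j\subset\{y_j(t)\}$.
\end{lemma}
\begin{proof}
Assume first that $\partial_xR(x_j,I^*)>0$; the other sign is symmetric. We may suppose that, for $t\in[t_0,t_1]$, $\partial_xR(\cdot,I(t))>0$ on an interval containing all the characteristics issued from $V_j$. Let $s<t$, $x\in Z_s\cap V_j$ and $x'\in Z_t\cap V_j$. Along $\G=\G^{t,x'}$ the momentum is negative before time $t$, so $\G$ increases and $\G\le x'$. If we had $x'<x$, Lemma \ref{lempeak} would give
\[
0\le\int_s^tR(\G_\sigma,I(\sigma))\dd\sigma<\int_s^tR(x,I(\sigma))\dd\sigma\le0 .
\]
Hence $x'\ge x$. Let $y_j(t)$ be the largest point of $\bigcup_{t_0\le s\le t}Z_s\cap V_j$. This function is non-decreasing and right-continuous, and it equals $\max(Z_t\cap V_j)$ when this set is not empty. No smaller point of $Z_t\cap V_j$ is neutral, since $R(\cdot,I(t))$ is increasing on $V_j$ and non-positive on $Z_t$.

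Assume now that $u(t_0,\cdot)$ is $C^2$ near $x_j$, with $\partial_x^2u(t_0,x_j)<0$. If $x\in Z_t\cap V_j$, then $\G^{t,x}$ is also optimal with respect to its left endpoint. Therefore
\[
G(t,x):=p_{t_0}^{t,x}-\partial_xu\big(t_0,\G_{t_0}^{t,x}\big)=0 .
\]
The function $G$ is Lipschitz in $t$, it satisfies $\partial_xG\ge c$ on $[t_0,t_1]\times V_j$, and $G(t_0,x_j)=0$. So $G(t,\cdot)$ has a single zero $y_j(t)$ in $V_j$, which is a Lipschitz function of $t$.
\end{proof}

It remains to control invasions and extinctions, of which there may be infinitely many. We may assume that $\eta(y_1),\dots,\eta(y_q)$ are linearly independent for all $y\in\prod_jV_j$. For $A\subset\{1,\dots,q\}$, let $J_A(y)$ be the minimizer of $\Psi$ under the constraints $R(y_j,J)\le0$, $j\in A$. It is the unique vector $J$ which satisfies these constraints and
\begin{equation}\label{kkt}
m(J)=\sum_j\rho_j\,\eta(y_j),\qquad\rho_j\ge0,\quad\rho_jR(y_j,J)=0,\quad\rho_j=0\ \text{ for }j\notin A .
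\end{equation}
These minimizers stay in a compact subset of $D\cap(0,\infty)^k$. By linear independence, $\rho$ is a Lipschitz function of $(J,y)$.

\begin{lemma}\label{lempot}
The maps $J_A$ are Lipschitz. There are Lipschitz functions $W_A\ge0$ on $\prod_jV_j$ such that, for $A\subset A'$ and every $y$,
\begin{enumerate}
\item $|J_{A'}(y)-J_A(y)|\le W_A(y)-W_{A'}(y)$;
\item if $J_{A'}(y)=J_A(y)$, then $W_{A'}(y)=W_A(y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $J=J_A(y)$ and $J'=J_A(y')$, with multipliers $\rho$ and $\rho'$. By \eqref{kkt},
\begin{align*}
c\,|J-J'|^2&\le-(m(J)-m(J'))\cdot(J-J')=\sum_{j\in A}\big[\rho_jR(y_j,J')+\rho_j'R(y_j',J)\big]\\
&\le\sum_{j\in A}\big(\eta(y_j)-\eta(y_j')\big)\cdot(\rho_jJ'-\rho_j'J)\le C\,|y-y'|\,\big(|J-J'|+|y-y'|\big).
\end{align*}
So $J_A$ is Lipschitz. Now fix $y$ and $A\subset A'$, and let $J=J_A(y)$ and $J'=J_{A'}(y)$. We claim that
\begin{equation}\label{quad}
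c\,|J'-J|^2\le\Psi(J')-\Psi(J)\le C\,|J'-J|^2 .
\end{equation}
The lower bound is proved as \eqref{strong}. By convexity,
\[
\Psi(J')-\Psi(J)\le\nabla\Psi(J')\cdot(J'-J)=\sum_j\rho_j'R(y_j,J).
\]
The terms with $j\in A$ are non-positive. The other ones equal $(\rho_j'-\rho_j)(R(y_j,J)-R(y_j,J'))$, and the upper bound follows.

Consider the directed graph whose vertices are the subsets of $\{1,\dots,q\}$. For $A\subsetneq A'$, it has an upward edge $A\to A'$ of weight $|J_{A'}(y)-J_A(y)|$, and a downward edge $A'\to A$ of weight $-\Lambda\,|J_{A'}(y)-J_A(y)|$. A simple cycle has at most $2^q$ edges, and the increments of $\Psi$ along it add up to $0$. By \eqref{quad} and the Cauchy--Schwarz inequality, the sum of the distances $|J_{A'}-J_A|$ over its upward edges is at most $C$ times the same sum over its downward edges. Hence, for $\Lambda$ large and independent of $y$, no cycle has positive weight.

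Let $W_A(y)$ be the largest weight of a path starting from $A$, the empty path being allowed. It is a maximum over the finitely many simple paths, so it is Lipschitz in $y$. Moreover $W_A$ is at least the weight of any edge $A\to A''$ plus $W_{A''}$. This gives (1) and (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmany}(2)]
Let $A(t)=\{j:Z_t\cap V_j\ne\emptyset\}$. By Lemma \ref{lempos} and Proposition \ref{propres}, $\mu_t=\sum_j\rho_j(t)\delta_{y_j(t)}$ and \eqref{kkt} holds, so that
\[
I(t)=J_{A(t)}(y(t)).
\]
Since $I$ and $y$ are right-continuous, so is $\rho$. Set $W(t)=W_{A(t)}(y(t))$. We claim that, for $t_0\le a<b\le t_1$,
\begin{equation}\label{bv}
|I(b)-I(a)|\le W(a)-W(b)+C\,\mathrm{Var}_{[a,b]}(y).
\end{equation}
Fix $t$. For $s$ close to $t$, we have $A(s)\subset A(t)$. If $s<t$, Lemma \ref{lempot}(1) at the point $y(t)$, together with the Lipschitz bounds, gives \eqref{bv} on $[s,t]$. If $s>t$ is close to $t$, then $A(s)$ contains every $j$ with $\rho_j(t)>0$. By \eqref{kkt}, $J_{A(s)}(y(t))=J_{A(t)}(y(t))$, and Lemma \ref{lempot}(2) gives \eqref{bv} on $[t,s]$.

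By compactness (Cousin's lemma), any interval $[a,b]$ can be cut into finitely many intervals of these two types. Adding the inequalities proves \eqref{bv}. As $W$ is bounded, $I$ has bounded variation on $[t_0,t_1]$, and we conclude by point (1).
\end{proof}

\section{A model without uniqueness}

We finally show that neither the trade-off in Theorem \ref{thtwo} nor freeness in Theorem \ref{thmany} can be removed.

\begin{theorem}\label{thcounter}
Let $k=2$, $S=(2,2)$ and $H(p)=p^2$. There are $\eta$ satisfying {\rm(H1)}, and a smooth $u_0$ satisfying {\rm(H3)} with a single, non-degenerate peak, for which \eqref{HJ} has two distinct solutions. They separate within a time interval on which, for both of them, $u$ is smooth in $x$ and $I$ is Lipschitz.
\end{theorem}

The idea is that two distant peaks use the resources in nearly the same way but move at different speeds. The term $\delta_t$ of Lemma \ref{lemkey}, which is due to mutations, then outweighs the effect of competition, and whichever peak carries the population keeps the other one below $0$.

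\begin{proof}
We work with times $t$ of both signs, close to $0$. The index $\alpha$ stands for $a$ or $b$.
\begin{enumerate}
\item {\it The resources.} For $J\in(0,2)^2$, let $e(J)=m(J)/(J\cdot m(J))$, so that $J\cdot e(J)=1$. Take $I^a(t)=(1-t,1)$ and
\[
e^a(t):=e(I^a(t))=\frac1{2+t}\Big(\frac{1+t}{1-t},\,1\Big).
\]
Then $e^a(0)=(\frac12,\frac12)$ and $\dot e^a(0)=(\frac34,-\frac14)$. Define
\[
z(t)=t^4\big(e_2^a(t),-e_1^a(t)\big)+\frac{t^6}{120}\,(1,1),\qquad I^b=I^a-\dot z,\qquad e^b=e(I^b).
\]
Since $e^b-e^a=O(t^3)$, we have, for both values of $\alpha$,
\begin{equation}\label{zn}
z(t)\cdot e^\alpha(t)=\frac{t^6}{120}+O(t^7).
\end{equation}

\item {\it The uptake rates.} Let $v_a=2$, $v_b=1$, $x^a(t)=-1+v_at$ and $x^b(t)=1+v_bt$. We define $\eta$ near $\pm1$ by $\eta(x^\alpha(t))=e^\alpha(t)$, and extend it so that (H1) holds. Then
\[
R(x^\alpha(t),I^\alpha(t))=0,\qquad\eta'(x^\alpha(0))=\frac1{v_\alpha}\Big(\frac34,-\frac14\Big),\qquad\partial_xR(x^\alpha(0),I^\alpha(0))=\frac1{2v_\alpha}.
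\]

\item {\it The profile at time $0$.} Let $(Y^\alpha(t),\Pi^\alpha(t))$ be the position and momentum at time $0$ of the solution of \eqref{char} for $I^\alpha$ issued from $(t,x^\alpha(t))$. Then
\[
Y^\alpha(t)=x^\alpha(0)+v_\alpha t+O(t^2),\qquad\Pi^\alpha(t)=-\frac t{2v_\alpha}+O(t^2).
\]
We can thus define a smooth function $\varphi$ near $\pm1$ by $\varphi(\pm1)=0$ and $\varphi'(Y^\alpha(t))=\Pi^\alpha(t)$. It satisfies $\varphi'(\pm1)=0$ and $\varphi''(x^\alpha(0))=-1/(2v_\alpha^2)$. We extend it smoothly, so that $\varphi<0$ outside $\{\pm1\}$ and $\varphi(x)=-|x|$ for large $|x|$.

For small $\tau$, the method of characteristics provides smooth solutions $u^\alpha$ of
\[
\partial_tu^\alpha=(\partial_xu^\alpha)^2+R(x,I^\alpha(t)),\qquad u^\alpha(0,\cdot)=\varphi,
\]
on $[-\tau,\tau]\times\R$. By construction, $\partial_xu^\alpha(t,x^\alpha(t))=0$. The equation then shows that $u^\alpha(t,x^\alpha(t))$ is constant, hence equal to $0$. If $\tau$ is small, both functions are uniformly concave in $x$ on fixed intervals $V_a$ and $V_b$ centered at $-1$ and $1$, and negative elsewhere.

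\item {\it The height of the other peak.} The difference $\Delta=u^a-u^b$ satisfies
\begin{equation}\label{diff}
\Delta(t,x)=z(t)\cdot\eta(x)+\int_0^t\big(\partial_xu^a+\partial_xu^b\big)\,\partial_x\Delta\,(s,x)\dd s .
\end{equation}
Since $z=O(t^4)$, successive differentiations in $t$ show that $\Delta$ and its derivatives in $x$ are $O(t^4)$. Then $\partial_x\Delta=z\cdot\eta'+O(t^5)$. For $s$ between $0$ and $t$, we deduce that
\[
\partial_x\Delta(s,x^\alpha(t))=\frac{s^4}{2v_\alpha}+O(t^5).
\]
Moreover, since $\partial_xu^\alpha(s,x^\alpha(s))=0$,
\[
\big(\partial_xu^a+\partial_xu^b\big)(s,x^\alpha(t))=-\frac{t-s}{v_\alpha}+O(t^2).
\]
As $\int_0^t(t-s)s^4\dd s=t^6/30$, \eqref{zn} and \eqref{diff} give
\[
\Delta(t,x^\alpha(t))=\Big(\frac1{120}-\frac1{60\,v_\alpha^2}\Big)t^6+O(t^7).
\]
In other words,
\[
u^a(t,x^b(t))=-\frac{t^6}{120}+O(t^7),\qquad u^b(t,x^a(t))=-\frac{t^6}{240}+O(t^7).
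\]
At these two points the derivatives in $x$ are $O(t^4)$. By uniform concavity, the maximum of $u^a(t,\cdot)$ on $V_b$ and that of $u^b(t,\cdot)$ on $V_a$ exceed the values above by $O(t^8)$ at most. Hence, after reducing $\tau$, we have $u^\alpha\le0$, and $x^\alpha(t)$ is the only peak of $u^\alpha(t,\cdot)$ for $0<|t|\le\tau$.

\item {\it Conclusion.} The measure $\mu_t^\alpha=\big(I^\alpha(t)\cdot m(I^\alpha(t))\big)\,\delta_{x^\alpha(t)}$ satisfies $\la\eta,\mu_t^\alpha\ra=m(I^\alpha(t))$. So both $(u^\alpha,I^\alpha)$ solve \eqref{HJ} on $[-\tau,\tau]$. We move the origin of time to $-\tau$ and take $u_0=u^a(-\tau,\cdot)$, which satisfies (H3). One solution is $(u^a,I^a)$. Another one equals $(u^a,I^a)$ on $[-\tau,0]$ and $(u^b,I^b)$ on $[0,\tau]$. They are distinct, since $z\not\equiv0$ on $[0,\tau]$. Both extend to all later times by Proposition \ref{propexist}.\qedhere
\end{enumerate}
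\end{proof}

At the time when the two solutions separate, both neutral peaks are regular, and the only hypothesis of Theorem \ref{thmany} which fails is freeness, because $\eta(-1)=\eta(1)$. For the same reason the example does not satisfy the independence assumption of \cite{CJ}. It shows that the uniqueness theorem of \cite{CL} has no extension to vector-valued multipliers without a structural hypothesis of this kind.

\end{document}
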